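\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Over}{\mathrm{Over}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Overqr}{\mathrm{Over_{qr}}}
\newcommand{\Overflat}{\mathrm{Over_{flat}}}
\newcommand{\Oversloc}{\mathrm{Over_{sloc}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\title[An elementary approach to spaces of localizations]{An elementary approach to spaces of localizations, sublocalizations and flat overrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of Spirito's theorem that the localizations of an integral domain at its primes form a spectral space, which is proconstructible among the overrings exactly when the domain is rad-colon coherent. We then obtain short proofs of his theorems on quotient rings and sublocalizations, and show that the flat overrings form a proconstructible set exactly when every sublocalization is flat.
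\end{abstract}

\maketitle

\section{Introduction}
The topology that Zariski used for valuation rings \cite{zariski} makes sense for all the rings lying between an integral domain $D$ and its quotient field $K$. The resulting space $\Over(D)$ is \emph{spectral}, that is, homeomorphic to the spectrum of a ring \cite[Proposition 3.5]{finocchiaro}, and so are its \emph{proconstructible} subsets, those closed in the constructible topology.

Spirito \cite{spirito} examined four subspaces of $\Over(D)$, consisting of the localizations at primes, the quotient rings, the sublocalizations and the flat overrings. His main theorem \cite[Theorem 3.2]{spirito} says that the first one is always spectral, and is proconstructible precisely when every conductor $(D:_Dx)$ has the same radical as a finitely generated ideal. His proof, the only one we know of, is brief but rests on general results: an embedding lemma of Dobbs, Fedder and Fontana \cite[Lemma 2.4]{dff}, the spectrality of $\Over(D)$, the compactness of the constructible topology of a spectral space \cite[Theorem 1]{hochster}, and the fact that a spectral map has proconstructible image \cite[1.9.5(vii)]{ega}.

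Here we prove the theorem without quoting any of these results. The point is that, under the hypothesis on conductors, the localizations are defined by a single family of implications, each involving finitely many elements of $K$; this makes them a closed set, with no appeal to compactness. For the converse we keep Spirito's compactness argument, which in our setting needs only Tychonoff's theorem.

The main theorem is proved in Section \ref{sect:loc} (Theorem \ref{teor:loc}), and the later sections apply the same method to the other three spaces. For quotient rings (Section \ref{sect:qr}), a density lemma replaces the three-step analysis of an open cover in \cite[Theorem 4.4]{spirito}. For sublocalizations (Section \ref{sect:sloc}), we deduce \cite[Theorem 5.5]{spirito} from the main theorem, without semistar operations. For flat overrings (Section \ref{sect:flat}), where \cite{spirito} gives only a topological criterion, we characterize proconstructibility algebraically (Theorem \ref{teor:flat}); we do not determine when this last space is spectral.

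\section{Preliminaries}
Throughout, $D$ is an integral domain with quotient field $K$. Compact spaces are not assumed to be Hausdorff.

\subsection{Overrings}
The \emph{Zariski topology} on $\Over(D)$ is generated by the sets
\begin{equation*}
\B(x):=\{T\in\Over(D)\mid x\in T\},\qquad x\in K.
\end{equation*}
The \emph{constructible topology} is generated by the compact open sets of the Zariski topology and their complements.

We identify the subsets of a set $E$ with the points of the product of discrete spaces $\{0,1\}^E$, which is compact by Tychonoff's theorem. A condition on $T\subseteq E$ is \emph{finite} if it depends only on $T\cap F$, for some fixed finite set $F$. Such a condition defines a clopen set, so any family of finite conditions defines a closed set. This device is classical: compare the proof that the space of valuations is compact in \cite[Chapter VI, \S17]{zs}, and \cite[Proposition 9]{hochster}.

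\begin{lemma}\label{lemma:cube}
$\Over(D)$ is closed in $\{0,1\}^K$, and the induced topology is the constructible topology.
\end{lemma}
\begin{proof}
Overrings are defined by the finite conditions ``$d\in T$'' ($d\in D$) and ``if $x,y\in T$, then $x+y,xy\in T$'' ($x,y\in K$).

The Zariski basic open set $\B(x_1)\cap\cdots\cap\B(x_n)$ is compact, because it lies in every Zariski open set containing its least element $D[x_1,\ldots,x_n]$. Hence the compact open sets are the finite unions of such sets, and the constructible topology is generated by the $\B(x)$ and their complements.
\end{proof}

Thus \emph{proconstructible} simply means closed in $\{0,1\}^K$. Observe that, for $a\in D$, the condition ``$a$ is a unit of $T$'' is finite: it says that $a^{-1}\in T$ if $a\neq 0$, and it never holds if $a=0$.

\subsection{Conductors}
For $x\in K$, let $I_x:=(D:_Dx)=\{a\in D\mid ax\in D\}$. This is a nonzero ideal, and $I_{1/a}=aD$ for every nonzero $a\in D$. If $S\subseteq D\setminus\{0\}$ is multiplicatively closed and $P$ is a prime ideal, then by the definition of a ring of fractions
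\begin{equation}\label{eq:cond}
x\in S^{-1}D\iff I_x\cap S\neq\emptyset,\qquad x\in D_P\iff I_x\nsubseteq P.
\end{equation}
We write $\D(I)$ for the open set of the primes not containing the ideal $I$.

\section{Localizations}\label{sect:loc}
Let $\Loc(D):=\{D_P\mid P\in\Spec(D)\}$, with the Zariski topology.

\begin{defin}[\cite{spirito}]
The domain $D$ is \emph{rad-colon coherent} if each $I_x$ has the same radical as a finitely generated ideal.
\end{defin}

Replacing generators by their powers, we see that this holds if and only if for each $x\in K$ there are $a_1,\ldots,a_n\in I_x$ with $I_x\subseteq\rad(a_1,\ldots,a_n)$.

\begin{teor}\label{teor:loc}
For every integral domain $D$, the following hold.
\begin{enumerate}[(a)]
\item $\Loc(D)$ is homeomorphic to $\Spec(D)$, and hence is spectral.
\item $\Loc(D)$ is proconstructible in $\Over(D)$ if and only if $D$ is rad-colon coherent.
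\end{enumerate}
\end{teor}
\begin{proof}
(a) The map $P\mapsto D_P$ is a bijection onto $\Loc(D)$, since $P$ is the set of elements of $D$ that are not units of $D_P$. By \eqref{eq:cond}, it matches the subbasic open sets $\B(x)\cap\Loc(D)$ with the open sets $\D(I_x)$. These include the sets $\D(aD)=\D(I_{1/a})$, $a\neq0$, which form a basis of $\Spec(D)$.

(b) Let $D$ be rad-colon coherent. Whenever $x\in K$ and $a_1,\ldots,a_n\in D$ satisfy $I_x\subseteq\rad(a_1,\ldots,a_n)$, impose on an overring $T$ the finite condition
\begin{equation}\label{eq:star}
\text{if $x\in T$, then some $a_i$ is a unit of $T$.}\tag{$*$}
\end{equation}
It suffices to show that these conditions define $\Loc(D)$. Every $D_P$ satisfies them: if $x\in D_P$, then $I_x\nsubseteq P$, so some $a_i\notin P$.

Let $T$ satisfy them, and let $P$ be the set of elements of $D$ that are not units of $T$. If $a,b\in D$ and $a+b\notin P$, then \eqref{eq:star} applies to $x=1/(a+b)$, as $I_x=(a+b)D\subseteq(a,b)$, and gives $a\notin P$ or $b\notin P$. So $P$ is closed under addition. Since $0\in P$, $1\notin P$, and a product is a unit exactly when its factors are, $P$ is a prime ideal; clearly $D_P\subseteq T$. Given $x\in T$, choose $a_1,\ldots,a_n\in I_x$ with $I_x\subseteq\rad(a_1,\ldots,a_n)$. By \eqref{eq:star}, some $a_i\notin P$, so $x\in D_P$. Hence $T=D_P$.

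Conversely, let $\Loc(D)$ be proconstructible and let $x\in K$. Then $\Loc(D)\cap\B(x)$ is closed in $\{0,1\}^K$, hence compact. By \eqref{eq:cond}, it is covered by the open sets $\B(1/a)$, $0\neq a\in I_x$; let $a_1,\ldots,a_n$ give a finite subcover. If a prime $P$ contains every $a_i$, then $D_P$ lies in no $\B(1/a_i)$, so $x\notin D_P$ and $I_x\subseteq P$. Hence $I_x\subseteq\rad(a_1,\ldots,a_n)$.
\end{proof}

\section{Quotient rings}\label{sect:qr}
Let $\Overqr(D)$ be the set of \emph{quotient rings} $S^{-1}D$, and let $\Oversloc(D)$ be the set of \emph{sublocalizations}, the intersections of members of $\Loc(D)$. Each $x\in K$ lies in a smallest sublocalization, namely
\begin{equation*}
\Omega_x:=\bigcap\{D_P\mid x\in D_P\}=\bigcap\{D_P\mid P\in\D(I_x)\}.
\end{equation*}
This is the Kaplansky transform of $I_x$; see \cite[Section 1]{fhl}.

We need two lemmas. The first is part of \cite[Proposition 9]{hochster}. We prove it from Hochster's characterization of spectral spaces as the compact $T_0$ spaces which have a basis of compact open sets closed under finite intersections, and in which every nonempty irreducible closed set has a generic point.

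\begin{lemma}\label{lemma:spectral}
A closed subset $Y$ of $\{0,1\}^E$ is spectral in the topology generated by the sets $Y_e:=\{A\in Y\mid e\in A\}$, $e\in E$.
\end{lemma}
\begin{proof}
This topology is $T_0$ and coarser than the product topology. The set $Y$ and the finite intersections of the $Y_e$ form a basis, and they are compact, being closed in $\{0,1\}^E$. Let $C$ be a nonempty irreducible closed set. Then the nonempty sets of the form $C\cap Y_e$ have the finite intersection property. They are closed in $\{0,1\}^E$, so some $A\in C$ belongs to all of them. This $A$ contains every member of $C$, and so is a generic point of $C$.
\end{proof}

The second lemma combines prime avoidance with an approximation by finite intersections, which appears for general spectral spaces in \cite[Theorem 3.1]{suprema}.

\begin{lemma}\label{lemma:dense}
Every sublocalization lies in the constructible closure of $\Overqr(D)$.
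\end{lemma}
\begin{proof}
Let $T$ be a sublocalization and let $F\subseteq K$ be finite. We must find a quotient ring that agrees with $T$ on $F$. For each $y\in F\setminus T$, choose a prime $P_y$ with $T\subseteq D_{P_y}$ and $y\notin D_{P_y}$. Let $S$ be the set of nonzero elements of $D$ lying in no $P_y$. Then $S^{-1}D$ contains no $y\in F\setminus T$, since $I_y\subseteq P_y$. If $x\in T$, the nonzero ideal $I_x$ is contained in no $P_y$, so it meets $S$ by prime avoidance, and $x\in S^{-1}D$.
\end{proof}

We can now recover \cite[Corollary 4.3 and Theorem 4.4]{spirito}. Part (a) goes back to \cite{semigroup}, where the complements of the multiplicative sets below are used.

\begin{teor}\label{teor:qr}
For every integral domain $D$, the following hold.
\begin{enumerate}[(a)]
\item $\Overqr(D)$ is spectral.
\item $\Overqr(D)$ is proconstructible in $\Over(D)$ if and only if each $I_x$ has the same radical as a principal ideal.
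\end{enumerate}
\end{teor}
\begin{proof}
(a) Let $Y$ be the set of $S\subseteq D$ satisfying the finite conditions $1\in S$, $0\notin S$, and ``$ab\in S$ if and only if $a,b\in S$'' ($a,b\in D$). It is spectral by Lemma \ref{lemma:spectral}. The map $S\mapsto S^{-1}D$ sends $Y$ onto $\Overqr(D)$. By \eqref{eq:cond}, the preimage of $\B(x)$ is $\bigcup_{a\in I_x}Y_a$, and in particular that of $\B(1/a)$ is $Y_a$. So the map is a homeomorphism.

(b) Suppose that for every $x$ there is $a_x\in I_x$ with $I_x\subseteq\rad(a_xD)$, and impose the finite conditions ``if $x\in T$, then $a_x$ is a unit of $T$''. Each quotient ring $S^{-1}D$ satisfies them: if $x\in S^{-1}D$, then $a_x$ divides a power of an element of $I_x\cap S$. If an overring $T$ satisfies them, and $S$ is the set of elements of $D$ that are units of $T$, then $T=S^{-1}D$ by \eqref{eq:cond}. Hence $\Overqr(D)$ is closed.

Conversely, let $\Overqr(D)$ be closed and let $x\in K$. By Lemma \ref{lemma:dense}, $\Omega_x=S^{-1}D$ for some $S$, so there is $a\in I_x\cap S$. Being a unit of $\Omega_x$, the element $a$ lies in no prime of $\D(I_x)$. Thus $\rad(I_x)=\rad(aD)$.
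\end{proof}

The last step is close to the argument of Heinzer and Roitman \cite[Theorem 2.5]{hr}, who showed that the condition in (b) holds exactly when every sublocalization is a quotient ring.

\section{Sublocalizations}\label{sect:sloc}
The next result is \cite[Theorem 5.5]{spirito}, together with the proconstructibility that follows from \cite[Proposition 5.1]{spirito}. The proof is a direct form of a general fact about suprema of proconstructible sets \cite[Section 3]{suprema}.

\begin{teor}\label{teor:sloc}
If $D$ is rad-colon coherent, then $\Oversloc(D)$ is proconstructible in $\Over(D)$, and hence spectral.
\end{teor}
\begin{proof}
Let $T$ be in the constructible closure of $\Oversloc(D)$, and let $y\in K\setminus T$. Each finite subset of $T$ lies in a sublocalization not containing $y$, and so in some $D_P$ not containing $y$. Therefore the sets
\begin{equation*}
\{D_P\in\Loc(D)\mid x\in D_P,\ y\notin D_P\},\qquad x\in T,
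\end{equation*}
have the finite intersection property. By Theorem \ref{teor:loc}, they are closed in $\{0,1\}^K$. Hence some $D_P$ contains $T$ but not $y$. As $y$ is arbitrary, $T$ is a sublocalization. Spectrality follows from Lemma \ref{lemma:spectral}.
\end{proof}

\section{Flat overrings}\label{sect:flat}
Let $\Overflat(D)$ be the set of overrings that are flat as $D$-modules; it contains $\Overqr(D)$. We use two results of Richman \cite[Theorems 1 and 2]{richman} (see also \cite[Discussion 2.1]{hr}): a flat overring is a sublocalization; and an overring $T$ is flat if and only if, for each prime $P$ of $D$, either $PT=T$ or $T\subseteq D_P$. The latter can be restated as
\begin{equation}\label{eq:flat}
T\text{ is flat}\iff I_xT=T\text{ for every }x\in T.
\end{equation}
Indeed, by \eqref{eq:cond}, the primes with $T\nsubseteq D_P$ are those containing $I_x$ for some $x\in T$. Moreover, $I_xT\neq T$ exactly when $PT\neq T$ for some prime $P\supseteq I_x$, as one sees by contracting a maximal ideal of $T$.

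\begin{teor}\label{teor:flat}
For an integral domain $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Overflat(D)$ is proconstructible in $\Over(D)$;
\item every sublocalization of $D$ is flat;
\item $I_x\Omega_x=\Omega_x$ for every $x\in K$.
\end{enumerate}
\end{teor}
\begin{proof}
(i $\Longrightarrow$ ii) Quotient rings are flat, so this follows from Lemma \ref{lemma:dense}.

(ii $\Longrightarrow$ iii) Apply \eqref{eq:flat} to the sublocalization $\Omega_x$, which contains $x$.

(iii $\Longrightarrow$ i) Impose the finite conditions ``if $x\in T$, then $y\in T$'', for $x\in K$ and $y\in\Omega_x$. Flat overrings satisfy them, being sublocalizations. If an overring $T$ satisfies them, then $1\in I_x\Omega_x\subseteq I_xT$ for every $x\in T$, and $T$ is flat by \eqref{eq:flat}.
\end{proof}

The implication (ii $\Longrightarrow$ i) is \cite[Corollary 6.2]{spirito}; we have not found its converse in the literature. The question of which domains satisfy (ii) was raised in \cite[Section 2]{hr}.

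\begin{oss}
The equality $I_x\Omega_x=\Omega_x$ holds exactly when the open subscheme $\D(I_x)$ is affine \cite{fontana}. Theorems \ref{teor:loc}, \ref{teor:flat} and \ref{teor:qr} therefore take a common form: the spaces $\Loc(D)$, $\Overflat(D)$ and $\Overqr(D)$ are proconstructible if and only if all the open sets $\D(I_x)$ are, respectively, compact, affine and principal.
\end{oss}

\end{document}
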